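\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\title[Generic nondegeneracy for the fractional Laplacian]{Nondegeneracy and
boundary unique continuation\\ for the fractional Laplacian on generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a generic bounded domain all solutions of the Dirichlet
problem for $(-\Delta)^su=f(u)$ are nondegenerate. This nonlocal version of the
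theorem of Saut and Temam holds for every $s\in(0,1)$ and $n\ge2$. The main
step is to show that, on a generic domain, a nonzero solution of the linearized
equation cannot have vanishing fractional normal derivative on an open part of
the boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the degenerate solutions of a semilinear fractional
Dirichlet problem can all be removed by an arbitrarily small deformation of the
domain. For the Laplacian this is a theorem of Saut and Temam \cite{ST}, see
also Uhlenbeck \cite{Uhl} and Henry \cite{Hen}. It gives access to Morse theory
and to linearized stability on domains where the solutions are not known, and it
underlies, for instance, the sharp extinction rates for fast diffusion on
generic domains \cite{BF}.

For the fractional Laplacian, nondegeneracy has been obtained for particular
classes of positive solutions, either in balls and intervals \cite{FW1,FW2} or
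in symmetric domains and asymptotic regimes \cite{DIS1,DIS2,DMIS}. The closest
result on generic domains is the simplicity of the Dirichlet eigenvalues, due to
Fall, Ghimenti, Micheletti and Pistoia \cite{FGMP}. To our knowledge the
nonlinear statement has remained open. The obstruction is that the classical
proof uses uniqueness for the Cauchy problem: a solution of $-\Delta v=qv$ with
$v=\partial_\nu v=0$ on a piece of the boundary is zero. No such theorem is
available for $(-\Delta)^s$. In \cite{FGMP} it is replaced by the Pohozaev
identity, which has a sign because $q$ is constant there. For $q=f'(u)$ this
sign is lost.

Let $n\ge2$, $s\in(0,1)$ and $L=(-\Delta)^s$. For a bounded domain
$\Omega\subset\R^n$ we set
\[
 V=V(\Omega)=\{z\in H^s(\R^n):z=0\text{ a.e. in }\R^n\setminus\Omega\},
 \qquad a(z,\zeta)=\int_{\R^n}L^{1/2}z\,L^{1/2}\zeta ,
\]
and we consider
\begin{equation}\label{eq:main}
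 Lu=f(u)\ \text{ in }\Omega,\qquad u\in V\cap L^\infty(\R^n).
\end{equation}
A solution is \emph{nondegenerate} if $Lv=f'(u)v$ in $\Omega$ has no solution
$v\in V\setminus\{0\}$. We treat two settings at once. In both, $f$ is $C^1$ and
$f'$ belongs to a class $\mathcal C$.
\begin{itemize}
\item[(A)] $\mathcal C=C^\infty(\R)$, and all solutions of \eqref{eq:main} are
considered.
\item[(B)] $\mathcal C$ consists of the functions
$F\in C([0,\infty))\cap C^\infty((0,\infty))$ such that, for some
$\theta\in(0,1]$, $|F^{(j)}(\tau)|\le C_j\tau^{\theta-j}$ for all $j\ge1$ and
$\tau\in(0,1]$. Here we assume $f(0)\ge0$, and a solution of \eqref{eq:main}
always means a positive one.
\end{itemize}
Setting (B) contains $f(u)=u^p+\lambda u$ for all $p>1$ and $\lambda\in\R$.

Fix a bounded domain $\Omega_0$ with $C^\infty$ boundary and a ball
$B_R\supset\overline{\Omega_0}$. For $r\in\{2,3,\dots,\infty\}$ let
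$\mathcal D^r$ be the set of $C^r$ diffeomorphisms of $\R^n$ equal to the
identity outside $B_R$, with the $C^r$ topology. It is an open subset of a
separable affine Fr\'echet space, so its residual subsets are dense. Our main
result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(A)} or {\rm(B)} and let $2\le r\le\infty$. For every $\Phi$ in a
residual subset of $\mathcal D^r$, all solutions of \eqref{eq:main} in
$\Omega=\Phi(\Omega_0)$ are nondegenerate.
\end{theorem}

\begin{corollary}\label{cor:LE}
Let $1<p<\frac{n+2s}{n-2s}$. For every $\Phi$ in a residual subset of
$\mathcal D^\infty$, problem \eqref{eq:main} with $f(u)=u^p$ has finitely many
positive solutions in $\Phi(\Omega_0)$, all nondegenerate.
\end{corollary}

Let $d=\operatorname{dist}(\cdot,\R^n\setminus\Omega)$ and let $\nu$ be the
outer normal. Whenever $z/d^s$ extends continuously to a part of
$\partial\Omega$, we denote its boundary value, the \emph{fractional normal
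derivative}, by $\psi_z$ or $\psi(z)$. Theorem~\ref{thm:main} rests on the fact
that the missing uniqueness theorem is true on generic domains.

\begin{theorem}\label{thm:ucp}
Assume {\rm(A)} or {\rm(B)} and let $F\in\mathcal C$. For every $\Phi$ in a
residual subset of $\mathcal D^\infty$, the domain $\Omega=\Phi(\Omega_0)$ has
the following property. If $u$ solves \eqref{eq:main}, $\lambda,c\in\R$, and
\begin{equation}\label{eq:w}
 Lw=(F(u)+\lambda)w+c\ \text{ in }\Omega,\qquad w\in V\setminus\{0\},
\end{equation}
then $\psi_w$ does not vanish identically on any nonempty open subset of
$\partial\Omega$.
\end{theorem}

Taking $f\equiv1$ and $F\equiv0$, this applies in particular to all Dirichlet
eigenfunctions of $L$.

\subsection{A formal argument}

We first give the heuristic reason for Theorem~\ref{thm:ucp}; nothing below
depends on it. Suppose that $\psi_w=0$ on a piece $\Gamma$ of the boundary, and
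that this persists when $\Gamma$ moves with normal velocity $\varphi$. We expect
$w\approx b\,d^{k+s}$ near $\Gamma$, with an integer $k\ge1$ and $b\neq0$. The
Eulerian derivatives then satisfy
\[
 \dot u\approx s\,\psi_u\varphi\,d^{s-1},\qquad
 \dot w\approx(k+s)\,b\,\varphi\,d^{k-1+s}.
\]
Thus $\dot u$ is a large solution in the sense of \cite{Aba}, with boundary
datum proportional to $\psi_u\varphi$, whereas $\dot w$ has no singular part. It
solves an ordinary Dirichlet problem in which $\varphi$ enters only through the
source $F'(u)w\dot u$. This source is of lower order, so the coefficient of
$d^{k-1+s}$ in $\dot w$ depends compactly on $\varphi$. As this coefficient is
also $(k+s)b\varphi$, only a finite dimensional space of velocities is allowed.

\subsection{Strategy of the proof}

Three points have to be justified. The first is the existence of $k$. We show
that whenever the fractional normal derivative of $\nabla^{j}w$ vanishes,
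$\nabla^{j+1}w$ belongs locally to the energy space (Lemma~\ref{lem:order}), and
that this cannot go on forever (Proposition~\ref{prop:finite}). The second is
the compactness just described (Proposition~\ref{prop:codim}). For this we
compare the material derivative, which lies in $V$, with the Eulerian
derivative, which is a large solution, as Goldman, Novaga and Ruffini do for the
torsion function with $s=1/2$ in \cite[Section~3]{GNR}. The third is that $u$
and $w$ need not depend differentiably on the domain. We therefore linearize
along secants (Lemma~\ref{lem:secant}) and count dimensions.

The idea of discarding exceptional domains because they satisfy a condition of
infinite codimension goes back to Henry \cite{Hen}. Once they are discarded,
Theorem~\ref{thm:main} follows from the usual transversality argument.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} deals with linear equations on a fixed domain.
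Theorem~\ref{thm:ucp} is proved in Section~\ref{sec:ucp}, and
Theorem~\ref{thm:main} and Corollary~\ref{cor:LE} in Section~\ref{sec:main}.

\section{Preliminaries on linear equations}\label{sec:prelim}

In this section $\Omega$ is a bounded $C^\infty$ domain, and functions on
$\Omega$ are set equal to zero outside. Given a ball $B$, the symbols
$\eta,\eta_1$ denote arbitrary cutoffs in $C_c^\infty(B)$ with $\eta_1=1$ near
$\operatorname{supp}\eta$.

\subsection{The energy space and the Green function}

The space $C_c^\infty(\Omega)$ is dense in $V$. We have the Hardy inequalities
$\|d^{-s}z\|_{L^2}\les\|z\|_{H^s}$ for $z\in V$, and
$\|d^{-j}z\|_{L^2}\les\|z\|_{H^j}$ for $z\in H^j_0(\Omega)$, $j\in\mathbb N$.
Hence, if $z\in V$ and $Lz=g_1+g_2$ in $\Omega$,
\begin{equation}\label{eq:energy}
 \|z\|_{H^s}\les\|g_1\|_{H^{-s}(\R^n)}+\|d^sg_2\|_{L^2(\Omega)}.
\end{equation}
Moreover, if $z$ vanishes outside $\Omega$ and $z/d^s$ is continuous on
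$\overline\Omega\cap B$, then
\begin{equation}\label{eq:trace0}
 z\in H^{1+s}_\loc(B)\quad\Longrightarrow\quad
 \psi_z=0\ \text{ on }\partial\Omega\cap B .
\end{equation}
Indeed $d^{-s}\nabla z\in L^2_\loc(B)$, and the one-dimensional Hardy inequality
along the normals gives $d^{-1}(z/d^s)\in L^2_\loc(B)$.

By \cite{RS} there is $\alpha>0$ such that, for $z\in V$,
\begin{equation}\label{eq:RS}
 \|z\|_{C^s(\R^n)}+\|z/d^s\|_{C^\alpha(\overline\Omega)}
 \les\|Lz\|_{L^\infty(\Omega)}.
\end{equation}
By \cite{ChS,Kul} the Green function satisfies
\begin{equation}\label{eq:green}
 0\le G(x,y)\les|x-y|^{2s-n}
 \min\Big\{1,\frac{d(x)}{|x-y|}\Big\}^s\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}^s .
\end{equation}
Both estimates hold in $C^{1,1}$ domains, with constants controlled by the
diameter and the $C^{1,1}$ character. We write $Gg=\int G(\cdot,y)g(y)\,dy$. If
$z\in V$ and $Lz=g\in L^1(\Omega)$, then $z=Gg$, as one sees by testing with
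uniformly bounded approximations of $G\chi$, $\chi\in C_c^\infty(\Omega)$.

We shall use two consequences of \eqref{eq:green}. The first is
\begin{equation}\label{eq:Gd}
 G[d^b]\les d^{b'}\qquad\text{for }-1<b\le0,\quad b'<\min\{b+2s,s\}.
\end{equation}
For $b'\le0$ this follows from $G\les|x-y|^{2s-n}$ and
$\int_{B_r(x)\cap\Omega}d^b\les r^n(r+d(x))^b$ by summing over dyadic annuli.
For $b'>0$ use instead $G\les d(x)^{b'}d(y)^{s-b'}|x-y|^{s-n}$. The second is
that, for $q$ bounded, $z\in L^1(\Omega)$ and $-1<b<s$,
\begin{equation}\label{eq:iterate}
 |z-G[qz]|\le Md^b\quad\Longrightarrow\quad|z|\les(M+\|z\|_{L^1})\,d^b .
\end{equation}
Indeed $z\mapsto G[qz]$ preserves $d^bL^\infty$ by \eqref{eq:Gd}, and by Young's
inequality one of its powers maps $L^1$ to $L^\infty$, so that the next one maps
$L^1$ to $d^bL^\infty$.

\subsection{The Pohozaev identity}

For a Lipschitz vector field $X$ let $a'_X(z,\zeta)$ be the derivative at $t=0$
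of $a\big(z\circ(\Id+tX)^{-1},\zeta\circ(\Id+tX)^{-1}\big)$. After a change of
variables, the kernel of this form is that of $a$ times a bounded factor, which
depends smoothly on the deformation with values in $L^\infty(\R^{2n})$. So the
form is $C^1$ in the deformation, in operator norm on $V$; see
\cite[Section~3]{DFW} and \cite[Proposition~3.2]{GNR}. If $z,\zeta\in V$ and
$Lz,L\zeta$ are bounded and smooth in $\Omega$, then \cite[Theorem~1.3]{DFW}
gives, with $c_s=\Gamma(1+s)^2$,
\begin{equation}\label{eq:poho}
 a'_X(z,\zeta)=-\int_\Omega\big(Lz\;X\cdot\nabla\zeta+L\zeta\;X\cdot\nabla z\big)
 -c_s\int_{\partial\Omega}\psi_z\psi_\zeta\,X\cdot\nu .
\end{equation}
For constant $X$ the left-hand side is zero.

\subsection{Weighted estimates}

Let $A$ be a ball or $\R^n$. We write $z\in S^b(A)$ if $z$ is smooth in
$\Omega\cap A$ and the seminorms $\sup_{\Omega\cap K}d^{j-b}|\nabla^jz|$ are
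finite for all $j\ge0$ and all compact $K\subset A$. We set $S^b=S^b(\R^n)$.
Exponents add under multiplication, and $S^b(A)\subset C^b_\loc(A)$ for
$0<b<1$.

Up to operators with smooth kernel, $L$ is a pseudodifferential operator of
order $2s$. For $X\in C_c^\infty$ the operators $[X\cdot\nabla,L]$ and
$\nabla[L,\eta]$ also have order $2s$, while $[L,\eta]$ has order $2s-1$. In
particular $[L,\eta]z$ is bounded if $z\in C^\beta$ has compact support and
$\beta>\max\{0,2s-1\}$.

\begin{lemma}\label{lem:pdo}
A pseudodifferential operator $P$ of order $2s$ maps $S^s$ continuously to
$S^{-s}$.
\end{lemma}

\begin{proof}
The operator $Q=\nabla^jP$ has order $\mu=2s+j>s$. Let $x\in\Omega$, $r=d(x)/2$,
and let $\chi$ be a standard cutoff supported in $B_r(x)$ and equal to one on
$B_{r/2}(x)$. By scaling,
$|Q(\chi z)(x)|\les\int(1+|\xi|)^\mu|\widehat{\chi z}|\,d\xi\les r^{s-\mu}$. On
the support of $1-\chi$ we have $|z(y)|\les|x-y|^s$, and the kernel of $Q$ is
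$O(|x-y|^{-n-\mu})$. So $|Q((1-\chi)z)(x)|\les r^{s-\mu}$ as well.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $q\in S^0$, $k\ge0$, $-1<b\le s$, and let
$z\in L^1(\Omega)\cap W^{k,1}_\loc(A)$ solve $Lz=qz+h$ in $\Omega\cap A$. If
$|\nabla^kz|\les d^b$ locally in $A$ and $\nabla^kh\in S^{b-2s}(A)$, then
$z\in S^{k+b}(A)$, with bounds linear in the data.
\end{lemma}

\begin{proof}
By ellipticity $z$ is smooth in $\Omega\cap A$. Integrating along the normals
gives $|\nabla^jz|\les d^{k+b-j}$ for $j\le k$. Let $\eta\in C_c^\infty(A)$ be
equal to one near a compact set $K$, let $x\in\Omega\cap K$ be close to
$\partial\Omega$, and set $r=d(x)/2$ and $Z=r^{-b}\nabla^k(\eta z)(x+r\,\cdot)$.
Then $Z$ is bounded in $B_1$ and, as $-1<b<2s$, in
$L^1((1+|y|)^{-n-2s}dy)$, uniformly in $x$. By the Leibniz rule, the
$C^\gamma$ norm of $LZ$ on a subball of $B_1$ is at most $C_\gamma$ times one
plus that of $Z$. Iterating the interior Schauder estimates bounds all
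derivatives of $Z$ at the origin.
\end{proof}

\subsection{The order of vanishing}

\begin{lemma}\label{lem:order}
Let $q\in S^0$, $h\in L^1(\Omega)$, and let $z\in V$ solve $Lz=qz+h$ in
$\Omega$. Let $B$ be a ball and $k\ge0$, and assume that $\nabla^jh\in S^0(B)$
for $0\le j\le k$.
\begin{itemize}
\item[(i)] If $z\in H^{k+s}_\loc(B)$, then
\begin{equation}\label{eq:Pk}
 z\in C^{k,s}_\loc(B)\cap S^{k+s}(B),\qquad
 d^{-s}\nabla^kz\in C^\alpha_\loc(\overline\Omega\cap B),
\end{equation}
with bounds linear in $\|z\|_{L^1}$, $\|h\|_{L^1}$ and the seminorms of the
$\nabla^jh$.
\item[(ii)] If $k\ge1$, $z\in H^{k-1+s}_\loc(B)$ and $\psi(\nabla^{k-1}z)=0$ on
$\partial\Omega\cap B$, then $z\in H^{k+s}_\loc(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\beta$ with $\max\{0,2s-1\}<\beta<s$. We argue by induction on $k$.

\emph{The case $k=0$.} For balls $B''\Subset B'\Subset B$, \eqref{eq:green}
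gives $z=G[1_{B'}(qz+h)]+O(d^s)$ in $B''$. Applying Young's inequality on
finitely many nested balls, and then \eqref{eq:Gd}, we get $|z|\les d^\beta$
locally in $B$. By Lemma~\ref{lem:interior}, $z\in S^\beta(B)$. Hence
$L(\eta z)=\eta Lz+[L,\eta]z$ is bounded in $\Omega$, and \eqref{eq:Pk} follows
from \eqref{eq:RS} and Lemma~\ref{lem:interior}.

\emph{The inductive step.} By the case $k-1$ and \eqref{eq:trace0}, the
hypothesis of (i) implies that of (ii). We therefore assume the latter and prove
both conclusions. For $|\gamma|=k-1$ let $Z=\eta\,\partial^\gamma z\in V$. In
$\Omega$,
\begin{equation}\label{eq:g}
 g:=LZ=\eta\,\partial^\gamma(qz+h)-\eta\,\partial^\gamma L((1-\eta_1)z)
 +[L,\eta]\,\partial^\gamma(\eta_1z).
\end{equation}
The second term is smooth on $\R^n$, and $\partial^\gamma(\eta_1z)\in S^s$ by
the case $k-1$. So $g$ is bounded and smooth in $\Omega$, and by
Lemma~\ref{lem:pdo}
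\begin{equation}\label{eq:Dg}
 |\nabla g|\les d^{-s}+|\eta\,\nabla^k(qz)|\les d^{-s}+d^{s-1}.
\end{equation}
Since $\psi_Z=0$, identity \eqref{eq:poho} with $X=e_i$ and $\zeta=G\chi$,
$\chi\in C_c^\infty(\Omega)$, reads
$\int\chi\,\partial_iZ=-\int_\Omega g\,\partial_i\zeta
=\int_\Omega\zeta\,\partial_ig$. In other words
\begin{equation}\label{eq:DZ}
 \partial_iZ=G[\partial_ig].
\end{equation}

Suppose that $|\nabla^kz|\les d^b$ locally in $B$ for some $b\in[s-1,0]$, which
is true for $b=s-1$. Integrating along the normals and using $q\in S^0$, we find
$|\nabla^k(qz)|\les d^b$. Then the first inequality in \eqref{eq:Dg}, together
with \eqref{eq:DZ} and \eqref{eq:Gd}, gives $|\nabla^kz|\les d^{b'}$ locally in
$B$ for all $b'<\min\{b+2s,s\}$. After finitely many steps we may take $b=0$,
and then $|\nabla g|\les d^{-s}$ and $|\nabla^kz|\les d^\beta$.

By the Hardy inequality $\partial_ig\in V^*$, so $\partial_iZ\in V$. This shows
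that $z\in H^{k+s}_\loc(B)$. Lemma~\ref{lem:interior} gives
$z\in S^{k+\beta}(B)$, so the right-hand side of \eqref{eq:g} is bounded also
for $|\gamma|=k$. Now \eqref{eq:RS} and Lemma~\ref{lem:interior} yield
\eqref{eq:Pk}. All these estimates are linear in the data.
\end{proof}

We next exclude vanishing of infinite order. Results of this type are proved in
\cite{DFV}, but for more regular potentials than $F(u)$, whose gradient may
behave like $d^{s\theta-1}$. We use Almgren's frequency function as in
\cite{FF,DFV}, with a distance adapted to the boundary as in \cite{DDHM}, so
that only derivatives of the potential along tangent fields appear.

\begin{proposition}\label{prop:finite}
Let $q\in S^0$ be such that $Y\cdot\nabla q$ is bounded for every smooth vector
field $Y$ tangent to $\partial\Omega$. Let $c\in\R$ and let $w\in V$ solve
$Lw=qw+c$ in $\Omega$. If $w$ is $C^\infty$ in a ball centred on
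$\partial\Omega$, then $w=0$.
\end{proposition}

\begin{proof}
Suppose that $w\neq0$ and that the centre is $0$. Since $w$ vanishes outside
$\Omega$, it vanishes to infinite order at $0$. Let $\omega=y^{1-2s}$. The
extension of $w$ to $\{y>0\}$ from \cite{CS} solves
$\dv(\omega\nabla\,\cdot)=0$ and has conormal derivative $\kappa Lw$, with
$\kappa=\kappa(s)>0$. Let $v$ be this extension plus $\kappa c\,y^{2s}/(2s)$. It
solves the same equation and has trace $w$. Near $0$, the functions $\nabla_xv$
and $\omega\partial_yv$ are continuous up to $y=0$, and
$-\omega\partial_yv=\kappa qw$ on $\Omega\times\{0\}$.

\emph{The adapted distance.} Let $\pi$ be the nearest point projection onto
$\partial\Omega$, and near $0$ set
\[
 \sigma(x)=|\pi(x)|^2+|x-\pi(x)|^2,\qquad\rho=(\sigma+y^2)^{1/2},\qquad
 Y=\frac{\rho\nabla\rho}{|\nabla\rho|^2}.
\]
The function $\sigma$ is smooth, $\sigma=|x|^2+O(|x|^3)$, and $\nabla\sigma$ is
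tangent to $\partial\Omega$. Hence $|\nabla\rho|^2=1+O(\rho)$,
$DY=\Id+O(\rho)$, and $\dv_x(qY)$ is bounded on $\Omega\times\{0\}$. With
$\Sigma_r=\{\rho=r,\,y>0\}$ and $T_r=\Omega\cap\{\sigma<r^2\}$, define
\begin{gather*}
 D=\int_{\{\rho<r,\,y>0\}}\omega|\nabla v|^2,\qquad
 H=\int_{\Sigma_r}\omega v^2|\nabla\rho|,\qquad
 J=\int_{\Sigma_r}\omega\frac{(\partial_{\mathbf n}v)^2}{|\nabla\rho|},\\
 I=\int_{\Sigma_r}\omega v\,\partial_{\mathbf n}v=D-\kappa\int_{T_r}qw^2,
\end{gather*}
where $\mathbf n=\nabla\rho/|\nabla\rho|$. Note that $I^2\le HJ$. By the Morse
lemma, a change of the $x$ variables turns the sets $\{\rho<r,\,y>0\}$ into
half-balls. The weighted trace inequality (see \cite{FF}) therefore gives
\begin{equation}\label{eq:tr}
 \int_{T_r}w^2\les r^{2s}(D+H/r).
\end{equation}
So for small $r$ the quantities $D+H/r$ and $I+H/r$ are comparable. If
$H(r)=0$, then $I(r)=D(r)=0$ and $v\equiv0$ by analyticity, which is excluded.
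Thus $N=rI/H$ is well defined, and $N\ge-1/2$ for small $r$.

\emph{The frequency is bounded.} Differentiating
$rH=\int_{\{\rho<r,\,y>0\}}\dv(\omega v^2\rho\nabla\rho)$ we find
\begin{equation}\label{eq:H}
 H'=2I+\Big(\frac{n+1-2s}r+O(1)\Big)H .
\end{equation}
The divergence of $\omega\big(|\nabla v|^2Y-2(Y\cdot\nabla v)\nabla v\big)$ is
$(n-2s+O(\rho))\,\omega|\nabla v|^2$. Integrating it, and using that
$\nabla w=0$ outside $\Omega$, we obtain
\[
 rD'=2rJ+(n-2s+O(r))D+\kappa\int_{T_r}q\,Y\cdot\nabla(w^2).
\]
The last integral equals
$r\frac{d}{dr}\int_{T_r}qw^2-\int_{T_r}w^2\dv_x(qY)$. Hence, by \eqref{eq:tr},
\[
 I'=2J+\frac{n-2s}r\,I+O(1+r^{2s-1})\,(I+H/r).
\]
Together with \eqref{eq:H} and $I^2\le HJ$, this gives
$N'\ge-C(1+r^{2s-1})(N+1)$. So $N$ is bounded as $r\to0$. By \eqref{eq:H}, $H$
is increasing and doubling, and $H(r)\ge r^M$ for some $M$ and all small $r$.

\emph{Blow-up.} The functions $v_r=(r^{2s-n-1}H(r))^{-1/2}v(r\,\cdot)$ are
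bounded in $H^1(B_{1/2}^+,\omega)$, and by doubling their
$L^2(B^+_{1/2},\omega)$ norms are bounded below. By compactness a subsequence
converges to a nonzero solution $v_0$ of $\dv(\omega\nabla v_0)=0$. Since $w$
vanishes to infinite order and $H\ge r^M$, the trace of $v_0$ is zero. Its
conormal derivative is zero on the half-space tangent to $\Omega$. A solution
whose trace and conormal derivative both vanish on the flat part of a half-ball
is zero there \cite[Proposition~2.2]{Rul}. By analyticity $v_0\equiv0$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:ucp}}\label{sec:ucp}

In setting (B) we choose $\theta$ admissible for both $f'$ and $F$, and in
setting (A) we put $\theta=1$. We fix $\beta$ with
$\max\{s(1-\theta),2s-1\}<\beta<s$.

\subsection{Deformations}\label{ssec:def}

Let $\mathcal S_m(\Omega)$ be the set of solutions of \eqref{eq:main} with
$|u|\le md^s$ and, in setting (B), also $u\ge d^s/m$. In a $C^2$ domain every
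solution belongs to some $\mathcal S_m(\Omega)$, by \eqref{eq:RS} and the
fractional Hopf lemma \cite{FJ}. The latter applies because $Lu\ge-Cu$ in
setting (B).

If $\Phi_j\to\Phi$ in $\mathcal D^2$ and $u_j\in\mathcal S_m(\Phi_j(\Omega_0))$,
then $(u_j)$ is bounded in $H^s\cap L^\infty$, and a subsequence converges in
$L^2$ to some $u\in\mathcal S_m(\Phi(\Omega_0))$. The convergence holds in
$H^s$, since $a(u_j,u_j)=\int f(u_j)u_j\to a(u,u)$.

Let now $\Omega$ be smooth. Interior estimates, rescaled to the balls
$B_{d(x)/2}(x)$ as in Lemma~\ref{lem:interior}, show that
$\mathcal S_m(\Omega)$ is bounded in $S^s$. If $z\in S^s$, with $z\gtrsim d^s$
in setting (B), the chain rule gives
\begin{equation}\label{eq:chain}
 f'(z),\ F(z)\in S^0,\qquad F'(z)\in S^{-\beta}.
\end{equation}

Let $\Psi=\Id+\eps X$, where $\eps>0$ is small and $X$ ranges in a bounded
subset of $C_c^\infty(\R^n;\R^n)$. Put $\Psi_\tau=\Id+\tau\eps X$ and
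$X_\tau=X\circ\Psi_\tau^{-1}$. Differentiating
$\big(L(z\circ\Psi\circ\Psi_\tau^{-1})\big)\circ\Psi_\tau$ in $\tau$, we get
\begin{equation}\label{eq:R}
 \mathcal Rz:=\frac{L(z\circ\Psi)-(Lz)\circ\Psi}{\eps}
 =-\int_0^1\Big([X_\tau\cdot\nabla,L](z\circ\Psi\circ\Psi_\tau^{-1})\Big)
 \circ\Psi_\tau\,d\tau .
\end{equation}
Thus, uniformly in $\eps$ and $X$, the operator $\mathcal R$ acts on local
Sobolev spaces like an operator of order $2s$. By Lemma~\ref{lem:pdo} it maps
the class $S^s$ of $\Psi(\Omega)$ boundedly to the class $S^{-s}$ of $\Omega$.

\begin{lemma}\label{lem:diff}
Let $u_1\in\mathcal S_m(\Omega)$, $u_2\in\mathcal S_m(\Psi(\Omega))$ and
$U=(u_2\circ\Psi-u_1)/\eps$. If $\|U\|_{L^1}\le M$, then $U$ is bounded in
$S^\beta$ and in $V$ independently of $\eps$, $X$, $u_1$ and $u_2$. The bounds
are also uniform along a sequence of domains converging in $C^\infty$.
\end{lemma}

\begin{proof}
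We have $U\in V$ and
\begin{equation}\label{eq:U}
 LU=\bar qU+\mathcal Ru_2\ \text{ in }\Omega,\qquad
 \bar q=\int_0^1f'(u_1+\tau\eps U)\,d\tau ,
\end{equation}
with $\bar q$ bounded in $S^0$ and $\mathcal Ru_2$ bounded in $S^{-s}$. By
\eqref{eq:Gd} and \eqref{eq:iterate}, $|U|\les d^\beta$. We conclude by
Lemma~\ref{lem:interior} and \eqref{eq:energy}. The constants in all these
estimates are stable under $C^\infty$ convergence of the domain.
\end{proof}

\subsection{The exceptional set}

A solution of \eqref{eq:w} is bounded by \eqref{eq:iterate}, so $\psi_w$ exists
by \eqref{eq:RS}.

\begin{lemma}\label{lem:k}
Let $\Omega$ be smooth, let $u$ and $w$ solve \eqref{eq:main} and \eqref{eq:w},
and let $\psi_w=0$ on $\partial\Omega\cap B\neq\emptyset$. Then there is $k\ge1$
such that $w\in H^{k+s}_\loc(B)$ and $\psi(\nabla^kw)\not\equiv0$ on
$\partial\Omega\cap B$.
\end{lemma}

\begin{proof}
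Let $Y\in C_c^\infty$ be tangent to $\partial\Omega$. Its flow $\Psi$ at time
$\eps$ preserves $\Omega$, and $\|u\circ\Psi-u\|_{L^1}\les\eps$ because
$u\in W^{1,1}(\R^n)$. Lemma~\ref{lem:diff} gives $|Y\cdot\nabla u|\les d^\beta$
as $\eps\to0$. By \eqref{eq:chain}, $q=F(u)+\lambda$ satisfies the assumptions
of Proposition~\ref{prop:finite}, so $w$ is not smooth in $B$. Let $k$ be the
largest integer with $w\in H^{k+s}_\loc(B)$. Lemma~\ref{lem:order}(ii) shows
that $k\ge1$ and that $\psi(\nabla^kw)\not\equiv0$.
\end{proof}

For a ball $B$ and integers $k,m\ge1$, let $\mathcal Z=\mathcal Z(B,k,m)$ be the
set of points
\[
 p=(\Phi,\,u\circ\Phi,\,w\circ\Phi,\,\lambda,\,c)\in
 \mathcal D^\infty\times\mathcal Y,\qquad\mathcal Y=L^1(\Omega_0)^2\times\R^2,
\]
with the following properties, where $\Omega=\Phi(\Omega_0)$. The boundary
$\partial\Omega$ meets the closed concentric ball $\frac12\overline B$, we have
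$u\in\mathcal S_m(\Omega)$, the function $w$ solves \eqref{eq:w}, and
\begin{equation}\label{eq:Z}
 |\lambda|+|c|+\|w\|_{L^\infty}+\|w\|_{C^{k,s}(B)}+\|w\|_{H^{k+s}(B)}\le m,
 \qquad|\nabla^kw|\ge d^s/m\ \text{ in }B .
\end{equation}
By Lemmas~\ref{lem:k} and~\ref{lem:order}(i), every $\Phi$ for which the
conclusion of Theorem~\ref{thm:ucp} fails lies in the projection of one of the
countably many sets $\mathcal Z(B,k,m)$ where $B$ has rational centre and
radius. It is thus enough to fix $\mathcal Z$ and prove that its projection to
$\mathcal D^\infty$ is meagre.

If $p_j\in\mathcal Z$ and $\Phi_j\to\Phi$, then $u_j$ and $w_j$ are bounded in
$H^s\cap L^\infty$. A subsequence of $(p_j)$ therefore converges, and all the
conditions defining $\mathcal Z$ pass to the limit. Consequently closed subsets
of $\mathcal Z$ have closed projections.

\subsection{The material derivatives}

From now on we fix $p\in\mathcal Z$, with the notation above, and set
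$q=F(u)+\lambda$. Let $\mathcal T$ be the vector space of all
$(X,U,W,\dot\lambda,\dot c)$ with
\[
 X\in C_c^\infty(B_R;\R^n),\qquad U\in V,\qquad W\in V\cap H^{k+s}_\loc(B),
 \qquad\dot\lambda,\dot c\in\R,
\]
such that the integrable functions $\dot u=U-X\cdot\nabla u$ and
$\dot w=W-X\cdot\nabla w$ solve
\begin{equation}\label{eq:lin}
 L\dot u=f'(u)\dot u,\qquad
 L\dot w=q\dot w+F'(u)w\dot u+\dot\lambda w+\dot c
 \qquad\text{in }\Omega
\end{equation}
in the sense of distributions.

\begin{lemma}\label{lem:secant}
Let $E\subset C_c^\infty(B_R;\R^n)$ be a finite dimensional space, and let
$E_\Phi=\{X\circ\Phi:X\in E\}$. Let $p_j^1\neq p_j^2$ be points of $\mathcal Z$
converging to $p$, with $\Phi_j^2-\Phi_j^1\in E_\Phi$, and let $\eps_j$ be the
norm of $p_j^2-p_j^1$ in $E_\Phi\times\mathcal Y$. Then a subsequence of
$(p_j^2-p_j^1)/\eps_j$ converges in norm to
$(X\circ\Phi,U\circ\Phi,W\circ\Phi,\dot\lambda,\dot c)$, where
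$(X,U,W,\dot\lambda,\dot c)\in\mathcal T$ and $X\in E$.
\end{lemma}

\begin{proof}
We work on $\Omega_j=\Phi_j^1(\Omega_0)$, for $j$ large. Write
$\Psi_j=\Phi_j^2\circ(\Phi_j^1)^{-1}=\Id+\eps_jX_j$ and
\[
 U_j=\frac{u_j^2\circ\Psi_j-u_j^1}{\eps_j},\quad
 W_j=\frac{w_j^2\circ\Psi_j-w_j^1}{\eps_j},\quad
 \dot\lambda_j=\frac{\lambda^2_j-\lambda^1_j}{\eps_j},\quad
 \dot c_j=\frac{c^2_j-c^1_j}{\eps_j}.
\]
Along a subsequence $X_j\to X\in E$ in $C^\infty$, and
$(\dot\lambda_j,\dot c_j)$ converges. The functions $U_j$ and $W_j$ are bounded
in $L^1$, so $U_j$ is bounded in $S^\beta$ and in $H^s$ by
Lemma~\ref{lem:diff}. With $q_j=F(u_j^1)+\lambda_j^1$ we have, in $\Omega_j$,
\begin{equation}\label{eq:W}
\begin{gathered}
 LW_j=q_jW_j+h_j+\mathcal Rw_j^2,\\
 h_j=\Big(U_j\int_0^1F'(u_j^1+\tau\eps_jU_j)\,d\tau+\dot\lambda_j\Big)
 \,w_j^2\circ\Psi_j+\dot c_j .
\end{gathered}
\end{equation}
By \eqref{eq:chain} the factor in parentheses is bounded in $S^0$, and by
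\eqref{eq:Z} we have $|\nabla^i(w_j^2\circ\Psi_j)|\les d^{k-i}$ locally in $B$
for $i\le k$. So $h_j$ is bounded in $\Omega_j$, and its derivatives up to order
$k$ are bounded on $\Omega_j\cap K$ for every compact $K\subset B$. Moreover
$\mathcal Rw_j^2$ is bounded in $H^{-s}_\loc(\R^n)\cap H^{k-s}_\loc(B)$.

By \eqref{eq:energy}, $\|W_j\|_{H^s}\les\|W_j\|_{L^2}+1$. Interpolating $L^2$
between $L^1$ and $H^s$, we see that $W_j$ is bounded in $H^s$. Suppose that it
is bounded in $H^{i-1+s}_\loc(B)$ for some $1\le i\le k$. For $|\gamma|=i$ the
function $\partial^\gamma(\eta W_j)$ belongs to $V(\Omega_j)$ by \eqref{eq:Z},
and
\[
 L\partial^\gamma(\eta W_j)=\partial^\gamma\big(q_j\eta W_j+\eta h_j\big)
 +\partial^\gamma\big(\eta\,\mathcal Rw_j^2+[L,\eta]W_j\big)
 \quad\text{in }\Omega_j.
\]
The second term is bounded in $H^{-s}$. Since $q_j$ is bounded in $S^0$, the
Hardy inequalities bound the first term in $L^2(\Omega_j)$ by
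$C(\|\eta W_j\|_{H^i}+1)$. Thus
$\|\eta W_j\|_{H^{i+s}}\les\|\eta W_j\|_{H^i}+1$, and by interpolation $W_j$ is
bounded in $H^{i+s}_\loc(B)$. By induction this holds for $i=k$.

Along a further subsequence, $U_j\to U$ and $W_j\to W$ in $L^2$, with $U,W\in V$
and $W\in H^{k+s}_\loc(B)$. This gives the convergence in norm. Passing to the
limit in \eqref{eq:U} and \eqref{eq:W} with the help of \eqref{eq:R}, we get, in
$\Omega$,
\[
 LU=f'(u)U-[X\cdot\nabla,L]u,\qquad
 LW=qW+(F'(u)U+\dot\lambda)w+\dot c-[X\cdot\nabla,L]w .
\]
In view of \eqref{eq:main} and \eqref{eq:w}, these are the equations
\eqref{eq:lin}.
\end{proof}

\subsection{The Eulerian derivatives}

For a solution $u$ of \eqref{eq:main} and a smooth field $X$, consider the
continuous linear form on $V$
\[
 \Lambda_X(\zeta)=a'_X(u,\zeta)-\int_\Omega f(u)\,\zeta\dv X .
\]
If $L\zeta$ is bounded and smooth in $\Omega$, then \eqref{eq:poho} and an
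integration by parts give
\begin{equation}\label{eq:Lambda}
 \Lambda_X(\zeta)=-\int_\Omega\big(L\zeta-f'(u)\zeta\big)X\cdot\nabla u
 -c_s\int_{\partial\Omega}\psi_u\psi_\zeta\,X\cdot\nu .
\end{equation}
The next proposition is the rigorous form of the argument in the introduction.

\begin{proposition}\label{prop:codim}
The subspace $\mathcal T_0$ of $\mathcal T$ on which $X=0$ is finite
dimensional. The space $\mathcal A$ of fields $X$ which occur in an element of
$\mathcal T$ has infinite codimension in $C_c^\infty(B_R;\R^n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:order}(i), $w\in S^s\cap S^{k+s}(B)$ and $d^{-s}\nabla^kw$ is
locally $C^\alpha$ in $\overline\Omega\cap B$. By \eqref{eq:Z} we can find a
ball $B'\Subset B\cap B_R$ centred on $\partial\Omega$, an index $i$, and
$\gamma$ with $|\gamma|=k-1$, such that $b=\psi(\partial_i\partial^\gamma w)$
has no zero on $\partial\Omega\cap\overline{B'}$. Let $\mathcal T'$ be the
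subspace of $\mathcal T$ on which $X=\xi e_i$ with $\xi\in C_c^\infty(B')$. For
an element of $\mathcal T'$ we set
\[
 M=\|\xi\|_{L^\infty(\partial\Omega)}+\|\dot u\|_{L^1}+\|\dot w\|_{L^1}
 +|\dot\lambda|+|\dot c| .
\]
The constants below do not depend on this element. In particular they do not
involve derivatives of $\xi$.

\emph{Estimate of $\dot u$.} By \eqref{eq:Lambda}, the first equation in
\eqref{eq:lin} means that
\[
 a(U,\zeta)-\int_\Omega f'(u)U\zeta+\Lambda_X(\zeta)=0
\]
for $\zeta\in C_c^\infty(\Omega)$, and hence for all $\zeta\in V$. Taking
$\zeta=G\chi$ with $\chi\in C_c^\infty(\Omega)$ and using \eqref{eq:Lambda}
again,
\[
 \int_\Omega\big(\dot u-G[f'(u)\dot u]\big)\chi
 =c_s\int_{\partial\Omega}\psi_u\psi_\zeta\,X\cdot\nu .
\]
By \eqref{eq:green},
$|\psi_\zeta(y)|\les\int_\Omega|\chi(x)|\,d(x)^s|x-y|^{-n}dx$, and the integral
of $|x-y|^{-n}$ over $y\in\partial\Omega$ is $O(1/d(x))$. Therefore
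$|\dot u-G[f'(u)\dot u]|\les Md^{s-1}$. By \eqref{eq:iterate} and
Lemma~\ref{lem:interior}, $\dot u=O(M)$ in $S^{s-1}$.

\emph{Estimate of $\dot w$.} Since $k\ge1$ and $X$ is supported in $B$, the
function $X\cdot\nabla w$ belongs to $V\cap H^{k-1+s}$. Hence
$\dot w\in V\cap H^{k-1+s}_\loc(B)$. It solves $L\dot w=q\dot w+h$ with
$h=F'(u)w\dot u+\dot\lambda w+\dot c$. By \eqref{eq:chain}, $h=O(M)$ in
$S^{s-1}$, so as before $\dot w=O(M)$ in $S^{s-1}$. In $B$ we have more
precisely
\[
 F'(u)\,w\,\dot u=O(M)\quad\text{in }S^{-\beta+(k+s)+(s-1)}(B)\subset S^{k-1}(B).
\]
So $\nabla^jh=O(M)$ in $S^0(B)$ for $j\le k-1$. Lemma~\ref{lem:order}(i), with
$k-1$ in place of $k$, gives
\begin{equation}\label{eq:holder}
 \|\psi(\partial^\gamma\dot w)\|_{C^\alpha(\partial\Omega\cap\overline{B'})}
 \les M .
\end{equation}

\emph{The boundary relation.} Derivatives of $w$ of order less than $k$ are
locally $O(d^{1+s})$ in $B$. Hence
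\[
 \partial^\gamma W=\partial^\gamma\dot w+\xi\,\partial_i\partial^\gamma w
 +O(d^{1+s}),
\]
where the remainder may depend on $\xi$ but does not contribute to $\psi$. In
particular $d^{-s}\partial^\gamma W$ is continuous on $\overline\Omega\cap B$.
Since $\partial^\gamma W\in H^{1+s}_\loc(B)$, \eqref{eq:trace0} gives
\[
 b\,\xi=-\psi(\partial^\gamma\dot w)\quad\text{on }\partial\Omega\cap B .
\]
By \eqref{eq:holder}, $\|\xi\|_{C^\alpha(\partial\Omega)}\les M$.

\emph{Conclusion.} Consider the space of all
$(\xi|_{\partial\Omega},\dot u,\dot w,\dot\lambda,\dot c)$ coming from
$\mathcal T'$, with the norm $M$. Its unit ball is bounded in
$C^\alpha(\partial\Omega)\times(S^{s-1})^2\times\R^2$, and is therefore
precompact for this norm. So this space is finite dimensional. Since
$\mathcal T_0\subset\mathcal T'$ injects into it, the first assertion follows.
Moreover the boundary values of those $\xi\in C_c^\infty(B')$ with
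$\xi e_i\in\mathcal A$ span a finite dimensional space. As $n\ge2$, the boundary
values of $C_c^\infty(B')$ span an infinite dimensional one, which proves the
second assertion.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Let $p\in\mathcal Z$. By Proposition~\ref{prop:codim} there is a space
$E\subset C_c^\infty(B_R;\R^n)$ with $E\cap\mathcal A=\{0\}$ and
$\dim E=\dim\mathcal T_0+1$. Composing with $\Phi$, we regard $\mathcal T_0$ as
a subspace of $E_\Phi\times\mathcal Y$, and we let $\Pi$ be a continuous
projection onto it. For this $E$, every limit in Lemma~\ref{lem:secant} is a
unit vector of $\mathcal T_0$. Hence $p$ has a closed neighbourhood $\mathcal N$
in $\mathcal Z$ such that
\[
 \|p^2-p^1\|\le2\,\|\Pi(p^2-p^1)\|\qquad
 \text{for all }p^1,p^2\in\mathcal N\text{ with }\Phi^2-\Phi^1\in E_\Phi .
\]
For any $\Phi'\in\mathcal D^\infty$, the part of $\mathcal N$ lying over
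$\Phi'+E_\Phi$ is thus a Lipschitz image of a subset of $\mathcal T_0$. As
$\dim\mathcal T_0<\dim E$, its projection has Lebesgue measure zero in
$\Phi'+E_\Phi$. So the projection of $\mathcal N$ to $\mathcal D^\infty$, which
is closed, has empty interior. Since $\mathcal Z$ is separable and metrizable,
it is covered by countably many such neighbourhoods, and its projection is
meagre.
\end{proof}

\section{Generic nondegeneracy}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_m(\Omega)=\{u\in\mathcal S_m(\Omega):\|u\|_{L^2}\ge1/m\}$, and let
$\mathcal B_m$ be the set of $\Phi\in\mathcal D^r$ for which
$K_m(\Phi(\Omega_0))$ contains a degenerate solution. Kernel elements normalized
in $L^2$ are bounded in $H^s$, so the compactness observed in
Section~\ref{ssec:def} shows that $\mathcal B_m$ is closed. We prove that it has
empty interior.

\emph{Choice of the domain.} Let $\Phi\in\mathcal D^\infty$ satisfy the
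conclusion of Theorem~\ref{thm:ucp} for $F=f'$ and, in setting (A), also for
$F(\tau)=(f(\tau)-f(0))/\tau$. Such maps are dense in $\mathcal D^\infty$, hence
in $\mathcal D^r$, so it suffices to approximate $\Phi$ by maps outside
$\mathcal B_m$. Let $\Omega=\Phi(\Omega_0)$ and $u\in K_m(\Omega)$. Then
$\psi_u\not\equiv0$. In setting (B) this follows from $u\ge d^s/m$, and in
setting (A) from Theorem~\ref{thm:ucp} with $w=u$, $\lambda=0$ and $c=f(0)$. If
$v\in V\setminus\{0\}$ solves $Lv=f'(u)v$, then $\psi_v\neq0$ on a dense subset
of $\partial\Omega$, so $\psi_u\psi_v\not\equiv0$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:transversal}
 \Lambda_X(v)=-c_s\int_{\partial\Omega}\psi_u\psi_v\,X\cdot\nu\neq0
 \qquad\text{for some }X\in C_c^\infty(B_R;\R^n).
\end{equation}

\emph{Transversality.} Changing $f$ outside the range of the solutions under
consideration, we may assume that $f\in C^1(\R)$ with $f'$ bounded. Let
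$E\subset C_c^\infty(B_R;\R^n)$ be finite dimensional. For small $X\in E$ and
$z\in V$ define $\mathcal F(X,z)\in V^*$ by
\[
 \langle\mathcal F(X,z),\zeta\rangle
 =a\big(z\circ(\Id+X)^{-1},\zeta\circ(\Id+X)^{-1}\big)
 -\int_\Omega f(z)\,\zeta\,\det(\Id+DX).
\]
The map $\mathcal F$ is $C^1$, and its zeros are the pull-backs of the weak
solutions in $\Omega_X=(\Id+X)(\Omega)$. The operator $\partial_z\mathcal F$ is
symmetric and Fredholm of index zero, and at a zero it is invertible exactly
when the solution is nondegenerate. Moreover
$\partial_X\mathcal F(0,u)[X]=\Lambda_X$.

By \eqref{eq:transversal}, for each $u\in K_m(\Omega)$ we can choose $E$ so that
$D\mathcal F(0,u)$ is onto. This property is open in $u$ and persists when $E$
is enlarged. Since $K_m(\Omega)$ is compact in $V$, one space $E$ works for all
$u\in K_m(\Omega)$.

The zeros of $\mathcal F$ at which $D\mathcal F$ is onto form a separable $C^1$
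manifold $\mathcal M$ of dimension $\dim E$. The critical points of the
projection $\mathcal M\to E$ are the points where $\partial_z\mathcal F$ is not
invertible. By Section~\ref{ssec:def}, for small $X$ the pull-back $z$ of any
element of $K_m(\Omega_X)$ is close in $V$ to $K_m(\Omega)$, so that
$(X,z)\in\mathcal M$. By Sard's theorem there are arbitrarily small regular
values $X$ of the projection, and for these
$(\Id+X)\circ\Phi\notin\mathcal B_m$.

\emph{The zero solution.} Every nonzero solution lies in some $K_m$. It remains
to consider $u=0$, in setting (A) with $f(0)=0$. It is degenerate exactly when
$f'(0)$ is a Dirichlet eigenvalue of $L$, which is a closed condition on $\Phi$.
The eigenvalues are positive and discrete, and dilating the domain by a factor
$\mu$ multiplies them by $\mu^{-2s}$. For $\mu$ close to one this dilation is
realized by a small perturbation of $\Phi$ in $\mathcal D^r$, so this closed set
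has empty interior too.

All solutions are nondegenerate when $\Phi$ lies outside these countably many
closed nowhere dense sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LE}]
Let $\Phi$ be given by Theorem~\ref{thm:main} in setting (B) with $r=\infty$.
For subcritical $p$, the positive solutions in a smooth bounded domain are
uniformly bounded \cite{CLL}, so they form a precompact subset of $V$. An
accumulation point is either a positive solution or zero, and in both cases it
is nondegenerate. By the inverse function theorem, applied after truncating $f$,
it is then isolated among uniformly bounded solutions. So there is no
accumulation point, and the set of positive solutions is finite.
\end{proof}

\end{document}
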